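\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\sumstar}{\sideset{}{^\star}\sum}

\begin{document}

\title{Sums of $GL(3)$ Hecke eigenvalues over the values of $a^2+b^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda(n)$ be the Hecke eigenvalues of a cusp form for $SL(3,\mathbb Z)$, and let $V$ be a smooth weight. The sum
$$
\mathcal S(X)=\sum_{a,b\in\mathbb Z}\lambda(a^2+b^4)V\left(\frac{a^2+b^4}{X}\right)
$$
has about $X^{3/4}$ terms. We prove that
$$
\mathcal S(X)\ll X^{\frac34-\frac1{64}+\varepsilon}.
$$
The Ramanujan conjecture is not assumed.
\end{abstract}

\subjclass{11F30, 11P55}
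\keywords{Hecke eigenvalues, sparse sequences, base change, circle method}

\maketitle

\section{Introduction}

The study of sums of the type
$$
\sum_{a\in\mathbb Z}\lambda(a^2+h)V\left(\frac{a^2+h}{X}\right)
$$
goes back to Hooley \cite{H}, who took $\lambda$ to be the divisor function. For the coefficients of $GL(2)$ cusp forms, power savings are due to Blomer \cite{B}, Templier \cite{T}, and Templier and Tsimerman \cite{TT}. For $GL(3)$ this problem is open, and the existing work concerns polynomials in more variables. Sun and Zhang \cite{SZ} summed $\tau_3$ over sums of three squares. Chanana and Singh \cite{CS}, whose work is the closest to ours, summed $GL(3)$ coefficients over the values of a binary quadratic form, with one variable confined to a shorter interval.

Here we treat the sparse sequence $a^2+b^4$ of Friedlander and Iwaniec \cite{FI}. Let $\pi$ be a cuspidal automorphic representation of $GL(3)$ over $\mathbb Q$ which has trivial central character and is unramified at every prime. For example, $\pi$ may come from a Hecke--Maass cusp form for $SL(3,\mathbb Z)$, or be the symmetric square of a holomorphic eigenform of level one. Write $L(s,\pi)=\sum\lambda(n)n^{-s}$, fix a smooth function $V$ supported in $[1,2]$, and put
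$$
\mathcal S(X):=\sum_{a,b\in\mathbb Z}\lambda(a^2+b^4)V\left(\frac{a^2+b^4}{X}\right).
$$
The Ramanujan conjecture would give
\begin{align}
\label{trivial}
\mathcal S(X)\ll X^{\frac34+\varepsilon}.
\end{align}
With $\tau_3$ in place of $\lambda$ one can open the convolution and use the level of distribution $X^{3/4-\varepsilon}$ of the sequence (see \cite{FI}). A cusp form has no such decomposition, and to our knowledge no power saving over \eqref{trivial} has been proved, even for forms known to satisfy the Ramanujan conjecture. We obtain one unconditionally.

\begin{theorem}
\label{thm1}
We have
$$
\mathcal S(X)\ll_{\pi,V,\varepsilon}X^{\frac34-\frac1{64}+\varepsilon}.
$$
\end{theorem}

One step of the proof is a mean square estimate for the sums in one variable.

\begin{theorem}
\label{thm2}
We have
$$
\sum_{h\in\mathbb Z}\left|\sum_{a\in\mathbb Z}\lambda(a^2+h^2)V\left(\frac{a^2+h^2}{X}\right)\right|^2\ll_{\pi,V,\varepsilon}X^{\frac54+\varepsilon}.
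$$
\end{theorem}

By Cauchy's inequality, Theorem \ref{thm2} gives a power saving when $h$ runs over any set of at least $X^{1/4+\delta}$ integers, for fixed $\delta>0$. The squares lie exactly on the boundary of this range, and for them it gives only \eqref{trivial}.

To cross the boundary we use base change to express $\lambda(a^2+b^4)$ through the coefficients of a cusp form over $\mathbb Q(i)$. We then detect the condition that a coordinate is a square by Jutila's circle method. The error in Jutila's approximation is controlled by the mean square estimate. Since that estimate loses nothing against \eqref{trivial}, the moduli need only be slightly larger than the square root of the size of the equation, and they may be taken from any dense set. We use the device of Munshi \cite{Mu}: the moduli are products of two primes, and just one of the primes is kept inside the absolute value when Cauchy's inequality and Poisson summation are applied to the dual sum (see Section \ref{final} and Remark \ref{why}).

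Implied constants may depend on $\pi$, $V$ and $\varepsilon$, and the value of $\varepsilon$ may change from line to line.

\section{Preliminaries}

We write $e(x)=e^{2\pi ix}$, $e_q(x)=e(x/q)$, $\OO=\mathbb Z[i]$ and $\psi(z)=e(\re z)$. The lattice $\OO$ is self-dual for the pairing $\psi(zz')$, and $dz$ denotes Lebesgue measure on $\mathbb C$. A bar always denotes a multiplicative inverse to the relevant modulus, and a star restricts a sum to invertible residues. A sum over $(m)\mid c$ runs over ideals, with one generator chosen for each. The Kloosterman sums over $\OO$ are
$$
S(m,n;c)=\sumstar_{\xi\in\OO/c}\psi\left(\frac{m\bar\xi+n\xi}{c}\right).
$$
A Gaussian integer is called primitive if no rational prime divides it.

\subsection{Preliminaries on base change}

Let $\Pi$ be the base change of $\pi$ to $\mathbb Q(i)$ (Arthur and Clozel \cite[Chapter 3, Theorems 4.2 and 5.1]{AC}). Comparing central characters shows that $\pi\not\simeq\pi\otimes\chi_{-4}$, so $\Pi$ is cuspidal. It has trivial central character and is unramified at all finite places. If $\alpha_1,\alpha_2,\alpha_3$ are the Satake parameters of $\pi$ at $p$, then those of $\Pi$ at a prime of norm $p^f$ are $\alpha_1^f,\alpha_2^f,\alpha_3^f$.

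Let $A(m,n)$, for non-zero $m,n\in\OO$, be the normalized Fourier coefficients of $\Pi$. They depend only on the ideals $(m)$ and $(n)$. The numbers $A(n):=A(1,n)$ are the coefficients of $L(s,\Pi)$, and $|A(n,1)|=|A(n)|$. Rankin--Selberg theory \cite{JS} gives
\begin{align}
\label{rs0}
\sum_{n\leq x}|\lambda(n)|^2\ll x^{1+\varepsilon},\qquad \sum_{0<|n|\leq x}|A(n)|^2\ll x^{2+\varepsilon}.
\end{align}
In particular $A(m)\ll|m|^{1+\varepsilon}$. The Hecke relation
$$
A(n,m)=\sum_{(d)\mid(m,n)}\mu(d)A(n/d,1)A(1,m/d)
$$
and partial summation now show that
\begin{align}
\label{rs}
\sum_{0<|n|\leq x}|A(n,m)|^2\ll(x|m|)^{2+\varepsilon},\qquad
\sum_{0<|n|\leq x}\frac{|A(n,m)|^2}{|n|^2}\ll|m|^{2}(x|m|)^{\varepsilon}.
\end{align}

\begin{lemma}
\label{conv}
There is a multiplicative function $g$ on the ideals of $\OO$ such that
$$
\lambda(|z|^2)=\sum_{(d)\mid z}g(d)A(z/d)\qquad(0\neq z\in\OO).
$$
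It is supported on the ideals $(r\kappa)$, where $r$ is a squarefree positive integer and $\kappa$ is a primitive Gaussian integer with $|\kappa|^2\mid r$. For every $\sigma>1$ we have
\begin{align}
\label{gsum}
\sum_{r}\sum_{(\kappa)}|g(r\kappa)|r^{-\sigma}<\infty.
\end{align}
\end{lemma}

\begin{proof}
We compare Euler factors. Put $E(u)=\prod_j(1-\alpha_ju)=1-e_1u+e_2u^2-u^3$, so that $|e_2|=|\lambda(p)|$. At the prime $1+i$ the two generating series agree, and the factor of $g$ is $1$. If $p$ splits, then
$$
\sum_{j,k\geq0}\lambda(p^{j+k})u^jv^k=\frac1{u-v}\left(\frac{u}{E(u)}-\frac{v}{E(v)}\right)=\frac{1-e_2uv+u^2v+uv^2}{E(u)E(v)}.
$$
If $p$ is inert, then taking the even part of $1/E$ gives
$$
\sum_{j\geq0}\lambda(p^{2j})u^j=\frac{1+e_2u}{\prod_j(1-\alpha_j^2u)}.
$$
In both cases the denominator accounts for $A$, and the numerator is the generating polynomial of $g$. This proves the assertion about the support. The sum in \eqref{gsum} is at most $\prod_p\left(1+(|\lambda(p)|+2)p^{-\sigma}\right)$, which converges by \eqref{rs0}.
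\end{proof}

\subsection{Preliminaries on Voronoi summation over $\mathbb Z[i]$}

The archimedean component of $\Pi$ is induced from three characters $|z|^{2\mu_j}(z/|z|)^{k_j}$ of $\mathbb C^\times$. Here $\sum\mu_j=\sum k_j=0$, and $|\re\mu_j|<1/2$ by \cite{JS}. For $k\in\mathbb Z$ let
$$
\gamma(s,k)=\prod_{j=1}^3i^{|k+k_j|}\pi^{2(s+\mu_j)-1}\frac{\Gamma\left(1-s-\mu_j+\frac12|k+k_j|\right)}{\Gamma\left(s+\mu_j+\frac12|k+k_j|\right)}.
$$
This is holomorphic for $\re s\leq1/2$. For fixed $\sigma\leq1/2$, Stirling's formula gives
\begin{align}
\label{stirling}
\gamma(\sigma+it,k)\ll_\sigma(1+|t|+|k|)^{3-6\sigma}.
\end{align}
The unitary characters of $\mathbb C^\times$ are $\eta_{t,k}(z)=|z|^{2it}(z/|z|)^k$. For $f\in C_c^\infty(\mathbb C^\times)$ and any $\sigma\leq1/2$ define
\begin{align*}
\tilde f(\sigma+it,k)&=\int_{\mathbb C}f(z)|z|^{2\sigma-2}\eta_{t,k}(z)\,dz,\\
f^\vee(y)&=\frac{|y|^{2\sigma-2}}{2\pi^2}\sum_{k\in\mathbb Z}\int_{\mathbb R}\tilde f(\sigma+it,k)\gamma(\sigma+it,k)\eta_{t,k}(y)\,dt.
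\end{align*}
The second expression does not depend on $\sigma$. The next lemma is the Voronoi formula of Ichino and Templier \cite[Theorem 1]{IT} for $\Pi$, normalized with respect to $\psi$. See Qi \cite{Q} for the translation into classical language.

\begin{lemma}
\label{voronoi}
Let $\beta,c\in\OO$ be coprime, with $c\neq0$. For $f\in C_c^\infty(\mathbb C^\times)$ we have
$$
\sum_{n\neq0}A(n)\psi\left(\frac{\beta n}{c}\right)f(n)=\frac1{|c|^4}\sum_{(m)\mid c}|m|^2\sum_{n\neq0}A(n,m)S(\bar\beta,n;c/m)f^\vee\left(\frac{m^2n}{c^3}\right).
$$
\end{lemma}

We shall apply it to the exponential sum
$$
F(\theta)=\sum_{n\neq0}A(n)w(n/Z)\psi(\theta n),\qquad w(z)=V(|z|^2).
$$
Let $M$ be large, and suppose that $1/2\leq Z\leq M$, $|c|\leq M$ and $1\leq T\leq M$. For $u\in\mathbb C$ with $|u|\leq T$ put $w_u(z)=w(z)\psi(uz)$. Integration by parts in polar coordinates gives
\begin{align}
\label{decay}
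\tilde w_u(\sigma+it,k)\ll_{\sigma,j}\left(1+\frac{|t|+|k|}{T}\right)^{-j}\qquad(j\geq0).
\end{align}
Take $f(z)=w_u(z/Z)$, so that $\tilde f(s,k)=Z^{2s}\tilde w_u(s,k)$. By \eqref{stirling} and \eqref{decay},
$$
f^\vee(y)\ll_\sigma Z^2\left(\frac{T^3}{Z|y|}\right)^{2-2\sigma}.
$$
Taking $\sigma$ large and negative, we see that the terms with $|m^2n|>(|c|T)^3M^\varepsilon/Z$ in Lemma \ref{voronoi} are negligible. In the remaining terms we take $\sigma=1/2$, and we truncate $t$ and $k$ by \eqref{decay}. This proves the following.

\begin{lemma}
\label{dual}
With the above notation, let $T'=TM^\varepsilon$ and $(|c|T)^3M^\varepsilon/Z\leq L\leq M^{10}$. Then, up to an error $O(M^{-100})$, the sum $F(\beta/c+u/Z)$ equals
$$
\frac{Z}{2\pi^2}\sum_{|k|\leq T'}\int_{-T'}^{T'}\tilde w_u(\tfrac12+it,k)\gamma(\tfrac12+it,k)\sum_{(m)\mid c}\eta_{t,k}\left(\frac{Zm^2}{c^3}\right)P_m(\beta,c;t,k)\,dt,
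$$
where
$$
P_m(\beta,c;t,k)=\frac1{|c|}\sum_{0<|n|\leq L/|m|^2}\frac{A(n,m)\eta_{t,k}(n)}{|n|}S(\bar\beta,n;c/m).
$$
\end{lemma}

We also record an orthogonality relation. For any finitely supported sequence $(x_n)$,
\begin{align}
\label{orth}
\sumstar_{\beta\in\OO/c}\left|\sum_nx_nS(\bar\beta,n;c)\right|^2\leq|c|^4\sum_{\rho\in\OO/c}\left|\sum_{n\equiv\rho\bmod c}x_n\right|^2.
\end{align}
Indeed, if we let $\bar\beta$ run over all residues, the left side becomes
$$
|c|^2\sumstar_{\xi\in\OO/c}\left|\sum_nx_n\psi(n\xi/c)\right|^2,
$$
and \eqref{orth} follows on letting $\xi$ run over all residues as well.

\section{Applying the circle method}

\subsection{Passing to the Gaussian integers}

Apply Lemma \ref{conv} to $z=a+ih$, and write $z=ir\kappa n$. Then $h=\im z=r\re(\kappa n)$. For each pair $r,\kappa$ put
$$
M=\frac{\sqrt X}{r},\qquad Z=\frac{M}{|\kappa|},\qquad B=\sqrt{\frac Mr}.
$$
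We obtain
\begin{align}
\label{line}
\sum_{a\in\mathbb Z}\lambda(a^2+h^2)V\left(\frac{a^2+h^2}{X}\right)=\sum_{r\mid h}\sum_{(\kappa)}g(r\kappa)\sum_{\re(\kappa n)=h/r}A(n)w(n/Z).
\end{align}
Since $r$ is squarefree, it divides $h=b^2$ precisely when $b=ry$ with $y\in\mathbb Z$. Hence
\begin{align}
\label{reduce}
\mathcal S(X)=\sum_r\sum_{(\kappa)}g(r\kappa)D,\qquad D=D(M;r,\kappa):=\sum_{y\in\mathbb Z}\;\sum_{\re(\kappa n)=ry^2}A(n)w(n/Z).
\end{align}
Our aim is the bound
\begin{align}
\label{aim}
D\ll M^{\frac{47}{32}+\varepsilon},
\end{align}
uniformly in $r$ and $\kappa$. The sums over $n$ are empty unless $Z\geq1/2$, and they have $O(1)$ terms when $M$ is bounded. So we assume that $Z\geq1/2$ and that $M$ is large.

Only $|y|\leq2B$ contribute to $D$. Fix a smooth function $U$ supported in $[-3,3]$ and equal to $1$ on $[-2,2]$. Then
\begin{align}
\label{circle}
D=\int_0^1F(\kappa\alpha)\Theta(\alpha)\,d\alpha,\qquad\Theta(\alpha)=\sum_{y\in\mathbb Z}U(y/B)e(-\alpha ry^2).
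\end{align}

\subsection{The mean square estimate}

\begin{lemma}
\label{meansq}
We have
$$
\int_0^1|F(\kappa\alpha)|^2d\alpha\ll M^{\frac52+\varepsilon}.
$$
\end{lemma}

\begin{proof}
By Dirichlet's theorem, $\mathbb R/\mathbb Z$ is covered by the arcs
$$
\alpha=\frac aq+\frac xM,\qquad q\leq\sqrt M,\quad(a,q)=1,\quad|x|\leq T:=\frac{\sqrt M}{q}.
$$
It suffices to show that each $q$ contributes $O(M^{2+\varepsilon})$.

Fix $q$, and put $c=q/(\kappa,q)$. Then $\kappa\alpha=\beta/c+u/Z$, where $(\beta,c)=1$ and $u=x\kappa/|\kappa|$. As $\kappa$ is primitive, distinct classes $a\bmod q$ give distinct classes $\beta\bmod c$. Since $|c|T\leq\sqrt M$, Lemma \ref{dual} applies with $L=M^{3/2+\varepsilon}/Z$. Inserting the definition of $\tilde w_u$, we get
$$
F(\kappa\alpha)=Z\int_{\mathbb C}\varphi_\beta(z)\psi(uz)\,dz+O(M^{-100}),
$$
where
$$
\varphi_\beta(z)=\frac{w(z)}{2\pi^2|z|}\sum_{|k|\leq T'}\int_{-T'}^{T'}\eta_{t,k}(z)\gamma(\tfrac12+it,k)\sum_{(m)\mid c}\eta_{t,k}\left(\frac{Zm^2}{c^3}\right)P_m(\beta,c;t,k)\,dt.
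$$
This function is independent of $x$ and is supported in $|z|\leq2$. We use Plancherel's theorem in the coordinate $\re(\kappa z/|\kappa|)$ and Cauchy's inequality in the perpendicular coordinate. We then use Plancherel's theorem on $\mathbb C^\times$, together with \eqref{stirling} and the divisor bound. This gives
\begin{align*}
\int_{\mathbb R}\left|\int_{\mathbb C}\varphi_\beta(z)\psi(uz)\,dz\right|^2dx&\ll\int_{\mathbb C}|\varphi_\beta(z)|^2dz\\
&\ll M^\varepsilon\sum_{(m)\mid c}\sum_{|k|\leq T'}\int_{-T'}^{T'}|P_m(\beta,c;t,k)|^2dt.
\end{align*}

Now sum over $\beta$. Write $c'=c/m$. Each class modulo $c'$ contains $|m|^2$ classes modulo $c$. So by \eqref{orth} the contribution of $q$ is, apart from a negligible error,
\begin{align}
\label{contrib}
\ll\frac{Z^2M^\varepsilon}{M}\sum_{(m)\mid c}|c'|^2\sum_{\rho\in\OO/c'}\sum_{|k|\leq T'}\int_{-T'}^{T'}\Biggl|\sum_{\substack{0<|n|\leq L/|m|^2\\n\equiv\rho\bmod c'}}\frac{A(n,m)\eta_{t,k}(n)}{|n|}\Biggr|^2dt.
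\end{align}

We treat the mean value over $t$ and $k$ in the manner of Gallagher \cite{G}. Insert the majorant $W_0(t/T')W_0(k/T')$, where $W_0\geq0$ is a Schwartz function which is at least $1$ on $[-1,1]$ and has compactly supported Fourier transform. Open the square. For a pair $n,n'$, the sum over $k$ and the integral over $t$ give $O(T'^2)$, and they give zero unless $n'/n=1+O(1/T')$. For given $n$, the number of such $n'\equiv n\bmod c'$ is $O(1+|n|^2/(|c'|T')^2)$. Using $2|x_nx_{n'}|\leq|x_n|^2+|x_{n'}|^2$ and \eqref{rs}, we find that the term $m$ in \eqref{contrib} is
$$
\ll\sum_{0<|n|\leq L/|m|^2}|A(n,m)|^2\left(\frac{|c'|^2T'^2}{|n|^2}+1\right)\ll M^\varepsilon\left(|c|^2T^2+L^2\right).
$$
The last expression is $O\left(M^\varepsilon(M+M^3/Z^2)\right)$. Thus \eqref{contrib} is $O(M^\varepsilon(Z^2+M^2))$, which suffices because $Z\leq M$.
\end{proof}

Theorem \ref{thm2} follows at this point. By Parseval's identity and Lemma \ref{meansq}, the innermost sum in \eqref{line} has $\ell^2$-norm $O((\sqrt X/r)^{5/4+\varepsilon})$ as a function of $h\in r\mathbb Z$. We sum over $r$ and $\kappa$ using Minkowski's inequality and \eqref{gsum}.

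Lemma \ref{meansq} and \eqref{circle} also give $D\ll M^{5/4+\varepsilon}(1+B)^{1/2}$. If $r>M^{1/8}$, then $B<M^{7/16}$, and this is \eqref{aim}. From now on we assume that $r\leq M^{1/8}$. Since $|\kappa|^2\leq r$, we then have
\begin{align}
\label{ranges}
M^{\frac{15}{16}}\leq Z\leq M,\qquad M^{\frac7{16}}\leq B\leq M^{\frac12}.
\end{align}

\subsection{Jutila's approximation and the set of moduli}

Let $\mathcal Q$ be a non-empty set of integers in $[1,Q_0]$, and let $Q_0^{-2}\leq\delta\leq Q_0^{-1}$. Put $\Phi=\sum_{q\in\mathcal Q}\phi(q)$, and define a function on $\mathbb R/\mathbb Z$ by
$$
\tilde I(\alpha)=\frac1{2\delta\Phi}\#\left\{(q,a):q\in\mathcal Q,\ a\in(\mathbb Z/q)^\times,\ \left\|\alpha-\frac aq\right\|\leq\delta\right\}.
$$
The following estimate is due to Jutila \cite{J}. A short proof is given in \cite{Mu}.

\begin{lemma}
\label{jutila}
We have
$$
\int_0^1|1-\tilde I(\alpha)|^2d\alpha\ll\frac{Q_0^{2+\varepsilon}}{\delta\Phi^2}.
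$$
\end{lemma}

We take
$$
\delta=M^{-1},\qquad Q_1=M^{\frac38},\qquad Q_2=M^{\frac3{16}},\qquad Q=Q_1Q_2=M^{\frac9{16}},\qquad Q_0=4Q.
$$
Let $\mathcal Q_j$ be the set of primes $p\equiv1\bmod4$ in $[Q_j,2Q_j]$, and let $\mathcal Q$ consist of the products $q=q_1q_2$ with $q_j\in\mathcal Q_j$. Then $\Phi\gg Q^2/(\log M)^2$. Since $r<Q_2$, every $q\in\mathcal Q$ is coprime to $2r\kappa$.

The fractions $a/q$ are spaced at least $Q_0^{-2}$ apart, so $\tilde I(\alpha)\ll Q^2/\Phi\ll M^\varepsilon$. Together with Lemma \ref{jutila} this gives
$$
\int_0^1|1-\tilde I(\alpha)|^4d\alpha\ll\frac{M^{1+\varepsilon}}{Q^2}=M^{-\frac18+\varepsilon}.
$$
Counting the solutions of $y_1^2+y_2^2=y_3^2+y_4^2$ shows that $\int_0^1|\Theta|^4\ll B^{2+\varepsilon}\ll M^{1+\varepsilon}$. By H\"older's inequality and Lemma \ref{meansq}, inserting the factor $\tilde I(\alpha)$ in \eqref{circle} therefore changes the integral by $O(M^{\frac54+\frac14-\frac1{32}+\varepsilon})$. We have shown the following.

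\begin{lemma}
\label{approx}
We have
$$
D=\frac12\int_{-1}^1\tilde D_x\,dx+O\left(M^{\frac{47}{32}+\varepsilon}\right),
$$
where
$$
\tilde D_x=\frac1\Phi\sum_{q\in\mathcal Q}\;\sumstar_{a\bmod q}F\left(\frac{\kappa a}{q}+\frac{\kappa x}{M}\right)\Theta\left(\frac aq+\frac xM\right).
$$
\end{lemma}

\section{Estimation of $\tilde D_x$}

\subsection{Applying Voronoi summation}

Fix $x\in[-1,1]$. We use Lemma \ref{dual} with $c=q$, $\beta=\kappa a$, $u=x\kappa/|\kappa|$, $T=1$ and
$$
L=\frac{64Q^3M^\varepsilon}{Z}.
$$
By \eqref{ranges},
\begin{align}
\label{Lrange}
M^{\frac{11}{16}}\leq L\ll M^{\frac34+\varepsilon}.
\end{align}
The factors $\tilde w_u$ and $\gamma$ are bounded and do not depend on $a$ or $q$. Hence
\begin{align}
\label{split}
\tilde D_x\ll M^\varepsilon\sup_{t,k}\left(|D^\sharp|+D^\flat\right)+1,
\end{align}
where
\begin{align*}
D^\sharp&=\frac Z\Phi\sum_{q\in\mathcal Q}\eta_{t,k}\left(\frac Z{q^3}\right)\sumstar_{a\bmod q}P_1(\kappa a,q;t,k)\,\Theta\left(\frac aq+\frac xM\right),\\
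D^\flat&=\frac Z\Phi\sum_{q\in\mathcal Q}\sum_{\substack{(m)\mid q\\(m)\neq(1)}}\;\sumstar_{a\bmod q}\left|P_m(\kappa a,q;t,k)\,\Theta\left(\frac aq+\frac xM\right)\right|.
\end{align*}
All the estimates below are uniform in $x$, $t$ and $k$.

\subsection{The terms with $(m)\neq(1)$}

A residue class modulo $q=q_1q_2$ has at most four square roots, and $B<q$. So orthogonality gives
\begin{align}
\label{theta2}
\sum_{a\bmod q}\left|\Theta\left(\frac aq+\frac xM\right)\right|^2\ll q\,\#\{|y|,|y'|\leq3B:y^2\equiv y'^2\bmod q\}\ll QB.
\end{align}

Let $c'=q/m$, and let $\ell$ be the largest rational integer dividing $m$. Then $c'\OO\cap\mathbb Z=(q/\ell)\mathbb Z$. So, as $a$ runs modulo $q$, the number $\kappa a$ meets each class modulo $c'$ at most $\ell$ times. We apply \eqref{orth}, then Cauchy's inequality in each class modulo $c'$, and then \eqref{rs}. This yields
\begin{align*}
\sumstar_{a\bmod q}|P_m(\kappa a,q;t,k)|^2&\ll\frac{\ell|c'|^4}{q^2}\left(1+\frac{L^2}{|m|^4|c'|^2}\right)|m|^2M^\varepsilon\\
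&=\frac{\ell M^\varepsilon}{|m|^2}\left(q^2+\frac{L^2}{|m|^2}\right).
\end{align*}
The ratio $|m|^2/\ell$ is the product of those primes among $q_1,q_2$ which are not coprime to $m$. Since $m$ is not a unit, we have $|m|^2\geq|m|^2/\ell\geq Q_2$. By Cauchy's inequality and \eqref{theta2},
$$
D^\flat\ll\frac{ZM^\varepsilon}{Q}(QB)^{\frac12}\left(\frac{Q}{Q_2^{1/2}}+\frac L{Q_2}\right)\ll M^\varepsilon\left(Z(BQ_1)^{\frac12}+\frac{Q^{5/2}B^{1/2}}{Q_2}\right).
$$
By \eqref{ranges}, the two terms in the last bracket are at most $M^{46/32}$ and $M^{47/32}$.

\begin{lemma}
\label{flat}
We have $D^\flat\ll M^{\frac{47}{32}+\varepsilon}$.
\end{lemma}

\subsection{Transforming the theta sum}

We turn to $D^\sharp$. Recall that $r/M=B^{-2}$ and that $q\equiv1\bmod4$. Poisson summation and the evaluation of the quadratic Gauss sum give
$$
\Theta\left(\frac aq+\frac xM\right)=\frac B{\sqrt q}\left(\frac{ar}{q}\right)\sum_{\nu\in\mathbb Z}e_q\left(\overline{4ar}\,\nu^2\right)J\left(\frac{B\nu}q\right),
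$$
where
$$
J(v)=\int_{\mathbb R}U(y)e(-xy^2-vy)\,dy\ll_j(1+|v|)^{-j}.
$$
At a negligible cost we restrict to $|\nu|\leq N:=QM^\varepsilon/B$. By \eqref{ranges} we have $N\leq M^{1/8+\varepsilon}$, and so $2N<Q_2$.

For $q\in\mathcal Q\cup\mathcal Q_1\cup\mathcal Q_2$ and $\xi\in(\OO/q)^\times$, define the Jacobi symbol and the character sum
$$
h_q(\xi,\nu)=\left(\frac{\nu^2+4r\re(\overline{\kappa\xi})}{q}\right),\qquad K_q(n,\nu)=\frac1q\sumstar_{\xi\in\OO/q}h_q(\xi,\nu)\psi\left(\frac{n\xi}{q}\right).
$$
Here $\overline{\kappa\xi}$ is the inverse of $\kappa\xi$ modulo $q$, and its real part is a well defined element of $\mathbb Z/q$. Note that $h_{q_1q_2}=h_{q_1}h_{q_2}$.

To execute the sum over $a$, we open the Kloosterman sum and substitute $b=\overline{4ar}$. The sum over $b$ is then a Gauss sum for the primitive character $(\frac{\cdot}{q})$, and we get
\begin{align}
\label{asum}
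\sumstar_{a\bmod q}\left(\frac{ar}q\right)e_q\left(\overline{4ar}\,\nu^2\right)S(\overline{\kappa a},n;q)
&=\sumstar_{b\bmod q}\left(\frac bq\right)e_q(b\nu^2)S(4rb\bar\kappa,n;q)\\
\nonumber&=q^{\frac32}K_q(n,\nu).
\end{align}
Inserting this in the definition of $D^\sharp$, we reach the following expression.

\begin{lemma}
\label{sharp}
There are coefficients $\omega(q,\nu)\ll1$, independent of $n$, such that
$$
D^\sharp=\frac{ZB}{\Phi}\sum_{0<|n|\leq L}\frac{A(n,1)\eta_{t,k}(n)}{|n|}\sum_{q\in\mathcal Q}\sum_{|\nu|\leq N}\omega(q,\nu)K_q(n,\nu)+O(1).
$$
\end{lemma}

\section{Estimation of $\tilde D_x$: the main part}
\label{final}

\subsection{Cauchy's inequality and Poisson summation}

Choose a Schwartz function $W\geq0$ on $\mathbb C$ which is at least $1$ on the unit disc, and whose Fourier transform $\hat W(v)=\int W(z)\psi(vz)\,dz$ is supported in the unit disc. In Lemma \ref{sharp} we take the sum over $q_2$ outside, and apply Cauchy's inequality to the sum over $n$. By \eqref{rs},
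\begin{align}
\label{cauchy}
D^\sharp\ll\frac{ZBQ_2M^\varepsilon}{Q^2}\max_{q_2\in\mathcal Q_2}\Omega^{\frac12}+1,
\end{align}
where
$$
\Omega=\sum_{n\in\OO}W\left(\frac nL\right)\left|\sum_{q_1\in\mathcal Q_1}\sum_{|\nu|\leq N}\omega(q_1q_2,\nu)K_{q_1q_2}(n,\nu)\right|^2.
$$
Expand the square, and write $q=q_1q_2$ and $q'=q_1'q_2$. Poisson summation over $n$ gives
\begin{align}
\label{omega}
\Omega\ll\sum_{q_1,q_1'\in\mathcal Q_1}\;\sum_{|\nu|,|\nu'|\leq N}|\mathcal C|,
\end{align}
with
$$
\mathcal C=\frac{L^2}{qq'}\sumstar_{\xi\in\OO/q}\;\sumstar_{\xi'\in\OO/q'}h_q(\xi,\nu)h_{q'}(\xi',\nu')\sum_{l\in\OO}\hat W\left(L\left(\frac\xi q-\frac{\xi'}{q'}-l\right)\right).
$$

\subsection{Bounds for the character sums}

\begin{lemma}
\label{deligne}
For $p\in\mathcal Q_2$, $n\in\OO$ and $\nu\in\mathbb Z$ we have $|K_p(n,\nu)|\leq4$.
\end{lemma}

\begin{proof}
Since $p$ splits, we have $\OO/p\simeq\mathbb F_p\times\mathbb F_p$, and $\re z$ corresponds to $(z_1+z_2)/2$. The Kloosterman sum over $\OO/p$ is therefore a product of two sums of the form
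$$
\Kl(y)=\sum_{v\in\mathbb F_p^\times}e_p(\bar v+yv).
$$
Let $\chi$ be the Legendre symbol. By \eqref{asum} there are $c_1,c_2\in\mathbb F_p$ such that
$$
p^{\frac32}K_p(n,\nu)=\sum_{b\in\mathbb F_p^\times}\chi(b)e_p(b\nu^2)\Kl(c_1b)\Kl(c_2b).
$$
If $c_1c_2=0$, the lemma follows from $\Kl(0)=-1$ and Weil's bound $|\Kl(y)|\leq2\sqrt p$.

Suppose that $c_1c_2\neq0$. By \cite[Theorem 4.1.1]{K}, the function $-\Kl$ is the trace function of a lisse sheaf $\mathcal K$ on $\mathbb G_m$, of rank $2$ and pure of weight $1$. This sheaf is tame with unipotent monodromy at $0$, and its breaks at $\infty$ equal $1/2$. Our summand is the trace function of
$$
\mathcal F=\mathcal L_\chi\otimes\mathcal L_{e_p(\nu^2\cdot)}\otimes[\times c_1]^*\mathcal K\otimes[\times c_2]^*\mathcal K.
$$
This is lisse on $\mathbb G_m$, of rank $4$ and pure of weight $2$. It is tame at $0$, and its breaks at $\infty$ are at most $1$.

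The inertia group at $0$ acts on $\mathcal F$ by a unipotent representation twisted by a non-trivial character, so it has no coinvariants. Thus $H_c^2$ vanishes, as does $H^0_c$. By the Euler--Poincar\'e formula, $\dim H_c^1=\operatorname{Swan}_\infty(\mathcal F)\leq4$. By Deligne's theorem \cite{D}, the eigenvalues of Frobenius on $H^1_c$ have modulus at most $p^{3/2}$, and the trace formula completes the proof.
\end{proof}

We can now estimate $\mathcal C$. Suppose first that $q_1\neq q_1'$. Write
$$
\frac\xi q-\frac{\xi'}{q'}-l=\frac j{q_1q_1'q_2}.
$$
Then $j$ runs over the Gaussian integers with $j\equiv\xi q_1'-\xi'q_1\bmod q_1q_1'q_2$, and the support of $\hat W$ forces $|j|\leq8QQ_1/L$. For given $j$, the congruence determines $\xi\bmod q_1$ and $\xi'\bmod q_1'$. With $p=q_2$ we therefore have
$$
\mathcal C\ll\frac{L^2}{Q^2}\sum_{|j|\leq8QQ_1/L}|\mathcal T(j)|,\qquad
\mathcal T(j)=\sum_{\substack{\xi,\xi'\in(\OO/p)^\times\\\xi q_1'-\xi'q_1\equiv j\bmod p}}h_p(\xi,\nu)h_p(\xi',\nu').
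$$
By Lemma \ref{deligne}, the Fourier transform of $\mathcal T$ satisfies
$$
\sum_{j\in\OO/p}\mathcal T(j)\psi\left(\frac{nj}p\right)=p^2K_p(nq_1',\nu)K_p(-nq_1,\nu')\ll p^2.
$$
The group $\OO/p$ has order $p^2$, so Plancherel's theorem gives $\sum_{j\in\OO/p}|\mathcal T(j)|^2\ll p^4$. Hence $\sum_{j\in\OO/p}|\mathcal T(j)|\ll p^3$. Covering the range of $j$ by complete systems of residues, we obtain
$$
\mathcal C\ll\frac{L^2}{Q^2}\left(1+\frac{QQ_1}{LQ_2}\right)^2Q_2^3\ll\frac{L^2Q_2^3}{Q^2}+QQ_1\ll QQ_1M^\varepsilon.
$$
In the last step we used \eqref{Lrange} and $QQ_1=M^{15/16}$.

Suppose next that $q_1=q_1'$. Since $L>q$ by \eqref{Lrange}, only $\xi\equiv\xi'\bmod q$ contributes, and
$$
\mathcal C\ll\frac{L^2}{q^2}\prod_{p\mid q}\left|\;\sumstar_{\xi\in\OO/p}h_p(\xi,\nu)h_p(\xi,\nu')\right|.
$$
This is always $O(L^2)$. If $\nu'\neq\pm\nu$, then $p\nmid\nu^2-\nu'^2$ for both primes $p\mid q$, because $2N<Q_2$. In that case we substitute $y=4r\overline{\kappa\xi}$ and add the $2p-1$ non-invertible values of $y$. The sum modulo $p$ becomes
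$$
p\sum_{v\in\mathbb F_p}\left(\frac{(\nu^2+v)(\nu'^2+v)}{p}\right)+O(p)\ll p,
$$
since the sum over $v$ equals $-1$. So $\mathcal C\ll L^2/Q$, which is again $O(QQ_1M^\varepsilon)$ by \eqref{Lrange}. We collect these bounds.

\begin{lemma}
\label{corr}
If $q_1=q_1'$ and $\nu'=\pm\nu$, then $\mathcal C\ll L^2$. In all other cases $\mathcal C\ll QQ_1M^\varepsilon$.
\end{lemma}

\subsection{Conclusion of the proof}

From \eqref{omega} and Lemma \ref{corr} we get
$$
\Omega\ll M^\varepsilon\left(Q_1NL^2+Q_1^3N^2Q\right).
$$
We insert this in \eqref{cauchy}, and use $ZL\ll Q^3M^\varepsilon$ and $BN\ll QM^\varepsilon$. The outcome is our last lemma.

\begin{lemma}
\label{last}
We have
$$
D^\sharp\ll M^\varepsilon\left(\frac{Q^{5/2}B^{1/2}}{Q_1^{1/2}}+Z(QQ_1)^{\frac12}\right).
$$
\end{lemma}

\begin{remark}
\label{why}
Both factors of the modulus are needed. Take $r=1$, so that $Z=M$ and $B=M^{1/2}$, and recall that Jutila's approximation requires $Q>M^{1/2}$. If $Q_1=1$, the first term in Lemma \ref{last} exceeds $M^{3/2}$. If $Q_1=Q$, the second term does. The size $M^{3/2}$ corresponds to \eqref{trivial}.
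\end{remark}

By \eqref{ranges} and our choice of $Q$ and $Q_1$, the two terms in the bracket in Lemma \ref{last} are at most
$$
M^{\frac{45}{32}+\frac14-\frac3{16}}=M^{\frac{47}{32}}\qquad\text{and}\qquad M^{1+\frac{15}{32}}=M^{\frac{47}{32}}.
$$
Together with Lemma \ref{flat}, \eqref{split} and Lemma \ref{approx}, this proves \eqref{aim}. Finally, \eqref{reduce} and \eqref{gsum} give
$$
\mathcal S(X)\ll X^{\frac{47}{64}+\varepsilon}\sum_r\sum_{(\kappa)}|g(r\kappa)|r^{-\frac{47}{32}}\ll X^{\frac34-\frac1{64}+\varepsilon},
$$
which is Theorem \ref{thm1}.

\end{document}
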